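\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\cl}[1]{\|#1\|_{\mathrm{Cl}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
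\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Joint spectral subspaces]{Joint spectral subspaces of commuting operators and the subspace perturbation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If the joint spectrum of $m$ commuting self-adjoint operators consists of two
parts at distance $d$, these parts stay separated under perturbations of norm
less than $d/2$. For one operator, Kostrykin, Makarov and Motovilov asked
whether the corresponding spectral projections then differ by less than one in
norm. We show that for every $m\ge4$ the answer is negative, already for
matrices. The optimal constant that has to replace $1/2$ is of exact order
$1/m$, and of exact order $1/\min\{m,\log n\}$ for $n\times n$ matrices. We
also show that the best constant in the $\sin\Theta$ theorem for commuting
tuples is of order $\min\{m,p\}$ in the Schatten $p$-norm, $2\le p\le\infty$,
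and that for normal matrices in the operator norm it is at least $\pi/\sqrt2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies how far a joint spectral subspace of several commuting
self-adjoint operators can be rotated by a perturbation that is too small to
close the spectral gap. Let $A=(A_1,\dots,A_m)$ and $B=A+V$ be commuting tuples
of self-adjoint operators, and set
\[
 \norm{V}=\norm{V_1^2+\dots+V_m^2}^{1/2}.
\]
Suppose that the joint spectrum of $A$ consists of two sets
$\omega,\Omega\subset\R^m$ at Euclidean distance $d>0$. If $\norm V<d/2$, then
the joint spectrum of $B$ splits accordingly. Let $P$ and $Q$ be the spectral
projections of $A$ and $B$ for the $d/2$-neighborhood of $\omega$. We are
interested in the largest constant $c_m\le1/2$ for which
\begin{equation}\label{eq:problem}
 \norm V<c_md\qquad\text{always implies}\qquad\norm{P-Q}<1 .
\end{equation}
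The last inequality means that $\Ran Q$ is the graph of a bounded operator over
$\Ran P$. Equivalently, the distance from $P$ to $Q$ in the length metric on the
set of orthogonal projections is less than $\pi/2$, see \cite{MS}.

For $m=1$ this is the subspace perturbation problem of Kostrykin, Makarov and
Motovilov \cite{KMM1}, who proved that $c_1\ge2/(2+\pi)$. Their bound was raised
to $\sinh(1)/e$ by Makarov and Seelmann \cite{MS}, then further by Albeverio and
Motovilov \cite{AM}, and to $0.4548$ by Seelmann \cite{See}. The conjecture
behind these works is that $c_1=1/2$: a perturbation which is too small to close
the gap should also be too small to produce a right angle.

Our main result is that this principle fails for commuting tuples. We prove that
\[
 c_m<\frac12\qquad\text{for all }m\ge4,
\]
and we determine the order of $c_m$,
\[
 \frac\pi2\le\liminf_{m\to\infty}m\,c_m\le\limsup_{m\to\infty}m\,c_m\le\pi e .
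\]
All counterexamples can be taken to be matrices. For $m\ge5$ the tuple $B$ can
even be chosen unitarily equivalent to $A$, so that the spectrum does not move at
all. If \eqref{eq:problem} is only required for $n\times n$ matrices, then the
optimal constant is
\[
 c_{m,n}\asymp\frac1{\min\{m,\log n\}} .
\]
Here and below, $\asymp$ denotes equality up to absolute constant factors.

The same constructions apply to the $\sin\Theta$ theorem
\begin{equation}\label{eq:sinintro}
 \dist(S,T)\,\norm{\EE_A(S)\EE_B(T)}\le C\,\norm{A-B},
\end{equation}
where $\EE_A$ and $\EE_B$ are the joint spectral measures. Estimates of this form
are due to Bhatia, Davis and McIntosh \cite{BDM} for self-adjoint and normal
operators, and to McIntosh, Pryde and Ricker \cite{MPR} for commuting tuples. For
$m=1$ the best constant is $\pi/2$ \cite{Mc}. We show that it grows linearly
in $m$, and that in the Schatten $p$-norm, $p\ge2$, it is of order $\min\{m,p\}$.
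For normal matrices, where $C<2.91$ is admissible \cite{BDK}, we obtain the lower
bound $\pi/\sqrt2=2.22\ldots$.

The starting point is the example in \cite[Section 5]{MS}, in which the even
harmonics on a circle are rotated towards the odd ones by a gauge transformation.
We replace the circle by a flat torus. The spectral gap is then the length of a
lattice vector, and the size of the perturbation is inversely proportional to the
length of a vector in a dual lattice. The geometry of numbers allows one to make
both vectors long. For $m=4$ the cubic lattice gives exactly the critical value
$\norm V=d/2$. To get below it, we combine the rotation with a small shift of the
spectrum.

Our results do not decide whether $c_m=1/2$ for $m\le3$, and they add nothing to
the published bounds for $m=1$. The asymptotic constant in $c_m\asymp1/m$ is
determined only up to the factor $2e$.

Here is the plan of the paper.

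Section \ref{sec:prelim} fixes the notation and collects two elementary lemmas.

In Section \ref{sec:upper} we bound the angle between joint spectral subspaces
from above (Theorem \ref{thm:upper} and Proposition \ref{prop:schatten}).

In Section \ref{sec:lattice} we construct isospectral perturbations from pairs of
lattices, and in Section \ref{sec:four} we give the counterexample for four
operators (Theorem \ref{thm:four}). Its reduction to matrices is carried out in
Appendix \ref{app:matrices}.

In Section \ref{sec:constants} we combine these results to prove the statements
made above, and we compare them with earlier work.

\section{Preliminaries}\label{sec:prelim}

By a \emph{commuting tuple} we mean an $m$-tuple $A=(A_1,\dots,A_m)$ of possibly
unbounded self-adjoint operators in a separable Hilbert space $\cH$ whose
spectral measures commute. Its joint spectral measure on $\R^m$ is denoted by
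$\EE_A$, and the support of $\EE_A$ by $\spec(A)$. For $x\in\R^m$ we write
$x\cdot A=\int x\cdot\lambda\,d\EE_A(\lambda)$. The open $r$-neighborhood of a
set $S\subset\R^m$ is $\cO_r(S)$.

Let $V=(V_1,\dots,V_m)$ be a tuple of bounded self-adjoint operators, not
necessarily commuting. Set $|V|=(V_1^2+\dots+V_m^2)^{1/2}$. We denote by
$\norm V=\norm V_\infty$ the operator norm of $|V|$ and by $\norm V_p$ its
Schatten $p$-norm. By the Cauchy--Schwarz inequality,
$(x\cdot V)^2\le|x|^2|V|^2$, and hence
\begin{equation}\label{eq:direction}
 \norm{x\cdot V}_p\le|x|\,\norm V_p,\qquad x\in\R^m,\quad 2\le p\le\infty .
\end{equation}
Another norm in common use is the Clifford norm
\[
 \cl V=\norm{V_1\otimes\gamma_1+\dots+V_m\otimes\gamma_m},
\]
where $\gamma_1,\dots,\gamma_m$ are anticommuting Hermitian unitary matrices.
Taking the normalized partial trace of $(\sum V_j\otimes\gamma_j)^2$ shows that
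$\norm V\le\cl V$. For $m=2$ one has $\cl V=\norm{V_1+iV_2}$. If $V_j=\xi_jW$
with $\xi\in\R^m$ and a single operator $W$, then $\cl V=|\xi|\,\norm W$. We prove
the upper bounds for the angle in terms of $\norm V$, and we estimate $\cl V$ in
the examples. Consequently, our operator norm results hold for either choice.

\begin{hypothesis}\label{hyp}
$A$ and $B=A+V$ are commuting $m$-tuples, where $V$ is a tuple of bounded
self-adjoint operators. Moreover, $\spec(A)=\omega\cup\Omega$ with nonempty
closed sets satisfying $\dist(\omega,\Omega)\ge d>0$, and
\[
 P=\EE_A(\omega),\qquad Q=\EE_B\bigl(\cO_{d/2}(\omega)\bigr).
\]
\end{hypothesis}

We write $P^\perp=I-P$ and use the well-known identity
\begin{equation}\label{eq:max}
 \norm{P-Q}=\max\{\norm{P^\perp Q},\norm{PQ^\perp}\}.
\end{equation}

The first lemma shows that the gap stays open for $\norm V<d/2$, whatever the
value of $m$.

\begin{lemma}\label{lem:gap}
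Assume Hypothesis \ref{hyp} with $\norm V<d/2$. Then $Q=\EE_B(\omega')$ and
$Q^\perp=\EE_B(\Omega')$, where $\omega'$ and $\Omega'$ are the closed
$\norm V$-neighborhoods of $\omega$ and $\Omega$. In particular,
$\dist(\omega,\Omega')$ and $\dist(\Omega,\omega')$ are at least $d-\norm V$.
\end{lemma}

\begin{proof}
Let $\mu\in\spec(B)$ and $\eps>0$, and let $y$ be a unit vector in
$\Ran\EE_B(\cO_\eps(\{\mu\}))$. Then
\[
 \dist(\mu,\spec(A))\le\Bigl(\sum_j\norm{(A_j-\mu_j)y}^2\Bigr)^{1/2}
 \le\eps+\norm V .
\]
Hence $\spec(B)\subset\omega'\cup\Omega'$. The set $\cO_{d/2}(\omega)$ contains
$\omega'$ and is disjoint from $\Omega'$.
\end{proof}

A bounded operator $\Phi$ is \emph{off-diagonal} if
$P\Phi P=P^\perp\Phi P^\perp=0$.

\begin{lemma}\label{lem:rot}
Let $P$ be an orthogonal projection, let $\Phi$ be self-adjoint and off-diagonal
with $\norm\Phi\le\pi/2$, and let $Q=e^{i\Phi}Pe^{-i\Phi}$. Then
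\[
 \norm{P-Q}=\norm{P^\perp Q}=\sin\norm\Phi .
\]
\end{lemma}

\begin{proof}
The operator $\cos\Phi$ commutes with $P$, and $\sin\Phi$ is self-adjoint and
off-diagonal. Therefore
$\norm{P^\perp Q}=\norm{P^\perp(\sin\Phi)P}=\norm{\sin\Phi}=\sin\norm\Phi$. The
same holds for $\norm{PQ^\perp}$, and \eqref{eq:max} applies.
\end{proof}

We shall use this lemma together with the formula
\begin{equation}\label{eq:duhamel}
 e^{i\Phi}A_je^{-i\Phi}-A_j=\int_0^1e^{ir\Phi}\,i[\Phi,A_j]\,e^{-ir\Phi}\,dr .
\end{equation}

\section{Upper bounds for the angle}\label{sec:upper}

The upper bounds rest on a kernel which Yudin \cite{Yu} used in multivariate
approximation theory. Let $\beta_m^2$ be the lowest Dirichlet eigenvalue of
$-\Delta$ on the unit ball of $\R^m$. Thus $\beta_m$ is the first positive zero
of the Bessel function $J_{m/2-1}$, and (see \cite[Chapter XV]{Wat})
\begin{equation}\label{eq:bessel}
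 \beta_m/m\to1/2\qquad\text{as }m\to\infty .
\end{equation}
For $R>0$, let $\phi_R$ be the positive $L^2$-normalized Dirichlet ground state
of the ball $\{|z|<R\}$, extended by zero to $\R^m$. Put
$k_R=|\widehat{\phi_R}|^2$, where the Fourier transform is unitary. By
Plancherel's theorem, $k_R$ is a probability density and
\begin{equation}\label{eq:moment}
 \int|x|^2k_R(x)\,dx=\int|\nabla\phi_R|^2\,dz=\frac{\beta_m^2}{R^2},
 \qquad\text{so that}\qquad \int|x|\,k_R(x)\,dx<\frac{\beta_m}R .
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $A$ and $B$ be commuting $m$-tuples, let $X$ be a bounded operator, and let
$u,w\in\cH$. Then
\begin{equation}\label{eq:planch}
 \int k_R(x)\,\langle Xe^{ix\cdot B}w,e^{ix\cdot A}u\rangle\,dx
 =\int\langle X\phi_R(B-z)w,\phi_R(A-z)u\rangle\,dz .
\end{equation}
In particular, the left-hand side vanishes if $u\in\Ran\EE_A(S)$ and
$w\in\Ran\EE_B(T)$ for Borel sets with $\dist(S,T)\ge2R$.
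\end{lemma}

\begin{proof}
By the spectral theorem,
\[
 (2\pi)^{-m/2}\int e^{ix\cdot z}\phi_R(A-z)u\,dz
 =\widehat{\phi_R}(x)\,e^{ix\cdot A}u ,
\]
and similarly for $B$ and $w$. So \eqref{eq:planch} is Plancherel's theorem for
$\cH$-valued functions. If $\dist(S,T)\ge2R$, then no open ball of radius $R$
meets both sets. Hence for each $z$ one of the vectors $\phi_R(A-z)u$ and
$\phi_R(B-z)w$ is zero.
\end{proof}

The following theorem bounds the angle itself, and not only its sine. As in
\cite{MS}, the gain comes from measuring distances along arcs.

\begin{theorem}\label{thm:upper}
Let $A$ and $B=A+V$ be commuting $m$-tuples with $V$ bounded, and let $S$ and $T$
be Borel sets with $\delta=\dist(S,T)>0$. Then
\[
 \arcsin\norm{\EE_A(S)\EE_B(T)}\le2\beta_m\frac{\norm V}\delta .
\]
\end{theorem}

\begin{proof}
Let $u\in\Ran\EE_A(S)$ and $w\in\Ran\EE_B(T)$ be unit vectors with
$\langle w,u\rangle=\sin\theta$, $0<\theta\le\pi/2$. We have to show that
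$\theta\le2\beta_m\norm V/\delta$. Set
\[
 f(x)=\re\langle e^{ix\cdot B}w,e^{ix\cdot A}u\rangle,\qquad x\in\R^m .
\]
The space $\bigcap_j\Dom(A_j)=\bigcap_j\Dom(B_j)$ is a core for both $x\cdot A$
and $x\cdot B$, so that $x\cdot B=x\cdot A+x\cdot V$. By \eqref{eq:direction},
the curve $[0,1]\ni r\mapsto e^{-irx\cdot A}e^{irx\cdot B}w$ on the unit sphere
of $\cH$ therefore has length at most $|x|\,\norm V$. The spherical distance of
two unit vectors is the arccosine of the real part of their scalar product. Hence
\[
 \arcsin f(x)\ge t:=\theta-|x|\,\norm V .
\]
We claim that
\begin{equation}\label{eq:parabola}
 f(x)\ge t-\frac{t^2}{2\theta}=\frac{\theta^2-|x|^2\norm V^2}{2\theta}.
\end{equation}
If $t\le0$, this follows from $f(x)\ge\min\{\arcsin f(x),0\}\ge t$. If $t>0$,
then $f(x)\ge\sin t\ge t-t^3/6$, and it suffices to note that
$t\theta\le\pi^2/4<3$.

By Lemma \ref{lem:kernel} we have $\int k_{\delta/2}f\,dx=0$. Integrating
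\eqref{eq:parabola} against $k_{\delta/2}$ and using \eqref{eq:moment}, we obtain
$\theta^2\le4\beta_m^2\norm V^2/\delta^2$.
\end{proof}

In Schatten norms there is also a bound that does not depend on $m$. It follows
from the standard passage from an $L^2$ to an $L^p$ Poincar\'e inequality; see
\cite{HT,JW} for noncommutative versions of that argument. We include the short
proof.

\begin{proposition}\label{prop:schatten}
In the situation of Theorem \ref{thm:upper}, let $\dim\cH<\infty$ and
$2\le p<\infty$. Then
\[
 \norm{\EE_A(S)\EE_B(T)}_p
 \le\min\Bigl\{2\beta_m,\frac p{\sqrt2}\Bigr\}\frac{\norm V_p}\delta .
\]
\end{proposition}

\begin{proof}
Write $E=\EE_A(S)$ and $E'=\EE_B(T)$. By Lemma \ref{lem:kernel},
\[
 EE'=\int k_{\delta/2}(x)\,E\bigl(I-e^{-ix\cdot A}e^{ix\cdot B}\bigr)E'\,dx .
\]
Since $\norm{I-e^{-ix\cdot A}e^{ix\cdot B}}_p\le\norm{x\cdot V}_p$, the first
bound follows from \eqref{eq:direction} and \eqref{eq:moment}.

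For the second bound, consider on $\cH\oplus\cH$ the Hermitian matrices
\[
 D_j=\begin{pmatrix}A_j&0\\0&B_j\end{pmatrix},\qquad
 X=\begin{pmatrix}0&EE'\\E'E&0\end{pmatrix},\qquad Y_j=i[D_j,X].
\]
The matrix $Y_j$ has zero diagonal blocks and upper right block $-iEV_jE'$. Hence
$|Y|^2\le E|V|^2E\oplus E'|V|^2E'$ and $\norm Y_p\le2^{1/p}\norm V_p$. Also
$\norm X_p=2^{1/p}\norm{EE'}_p$.

Let $g(s)=|s|^{p/2}\operatorname{sign}s$. As $g$ is odd, $g(X)$ has zero diagonal
blocks, and its upper right block $G$ satisfies $G=EGE'$. Computing in joint
eigenbases of $A$ and of $B$, we get
\[
 \delta^2\norm X_p^p=\delta^2\norm{g(X)}_2^2\le\sum_j\norm{[D_j,g(X)]}_2^2 .
\]
Now evaluate the right-hand side in an eigenbasis of $X$ and use
\[
 |g(s)-g(t)|^2\le\frac{p^2}4\bigl(|s|^{p-2}+|t|^{p-2}\bigr)|s-t|^2 .
\]
Together with H\"older's inequality this gives
\[
 \delta^2\norm X_p^p\le\frac{p^2}2\tr\bigl(|X|^{p-2}|Y|^2\bigr)
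 \le\frac{p^2}2\norm X_p^{p-2}\norm Y_p^2 ,
\]
and the claim follows.
\end{proof}

\section{Isospectral perturbations and lattices}\label{sec:lattice}

Let $\Gamma\subset\R^m$ be a lattice of full rank and $\Gamma_0$ a sublattice of
index two. The dual lattice
$\Gamma^*=\{\lambda\mid\lambda\cdot x\in\Z\text{ for all }x\in\Gamma\}$ then has
index two in $\Gamma_0^*$. Set
\begin{equation}\label{eq:kappa}
 d=\min_{\lambda\in\Gamma_0^*\setminus\Gamma^*}|\lambda|,\qquad
 \ell=\min_{x\in\Gamma\setminus\Gamma_0}|x|,\qquad \kappa=2d\ell .
\end{equation}
In $L^2(\R^m/2\pi\Gamma_0)$ consider the commuting tuple $A_j=-i\partial_j$. Its
joint spectrum $\Gamma_0^*$ is the union of
\[
 \omega=\Gamma^*\qquad\text{and}\qquad\Omega=\Gamma_0^*\setminus\Gamma^*,
\]
and $\dist(\omega,\Omega)=d$. The coset $2\pi(\Gamma\setminus\Gamma_0)$ is a
point $\tau$ of order two on the torus, at distance $2\pi\ell$ from the origin.
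For $P=\EE_A(\omega)$, the operator $P-P^\perp$ is the translation by $\tau$.

Define a function on the torus by
\[
 F(x)=\frac{\dist(x,\tau)-\dist(x,0)}{4\ell}.
\]
It is Lipschitz and satisfies
\begin{equation}\label{eq:F}
 F(x+\tau)=-F(x),\qquad\max|F|=F(0)=\frac\pi2,\qquad
 |\nabla F|\le\frac1{2\ell}=\frac d\kappa .
\end{equation}
We identify functions with the corresponding multiplication operators.

\begin{proposition}\label{prop:torus}
For $0\le t\le1$, the tuples $A$ and $B=e^{itF}Ae^{-itF}$ satisfy Hypothesis
\ref{hyp}. The operators $V_j$ are off-diagonal, and
\[
 \cl V\le\frac{td}\kappa,\qquad\norm{P-Q}=\norm{P^\perp Q}=\sin\frac{\pi t}2 .
\]
\end{proposition}

\begin{proof}
Multiplication by $e^{\pm itF}$ preserves $\Dom(A_j)$, and $V_j=-t\,\partial_jF$.
The functions $F$ and $\partial_jF$ change sign under translation by $\tau$, so
they act as off-diagonal operators. Since $Q=e^{itF}Pe^{-itF}$, the claim follows
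from \eqref{eq:F} and Lemma \ref{lem:rot}.
\end{proof}

The kernel of Section \ref{sec:upper} allows us to pass to matrices of controlled
size.

\begin{lemma}\label{lem:compress}
Let $0<\eps<1$, $0\le t\le1$ and $R=\beta_m/(\pi\eps\ell)$. There is an open ball
of radius $R$ with the following property. If $A$ is restricted to its spectral
subspace for this ball, then there is a tuple $B$, unitarily equivalent to this
restriction, such that Hypothesis \ref{hyp} holds and
\[
 \cl V\le\frac{td}{(1-\eps)\kappa},\qquad
 \norm{P-Q}=\norm{P^\perp Q}=\sin\frac{\pi t}2 .
\]
\end{lemma}

\begin{proof}
Let $\Pi_z=\EE_A(\cO_R(\{z\}))$. Apply \eqref{eq:planch} with $B=A$, $X=F$ and
$w=u$. The left-hand side is $\langle(k_R*F)u,u\rangle$, and
$\int\norm{\phi_R(A-z)u}^2dz=\norm u^2$. Hence, by \eqref{eq:moment} and
\eqref{eq:F},
\[
 \sup_z\norm{\Pi_zF\Pi_z}\ge(k_R*F)(0)>\frac\pi2-\frac{\beta_m}{2\ell R}
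 =\frac\pi2(1-\eps).
\]
Choose $\Pi=\Pi_z$ with $\norm{\Pi F\Pi}\ge\frac\pi2(1-\eps)$, and on the
finite-dimensional space $\Ran\Pi$ put
\[
 \Phi=\frac{\pi t}2\,\frac{\Pi F\Pi}{\norm{\Pi F\Pi}},\qquad
 B=e^{i\Phi}Ae^{-i\Phi}.
\]
The matrix $\Pi F\Pi$ is nonzero and off-diagonal, so the ball meets both $\omega$
and $\Omega$. Since $i[\Pi F\Pi,A_j]=-\Pi(\partial_jF)\Pi$, the Clifford norm of
the tuple $(i[\Phi,A_j])_j$ is at most $td/((1-\eps)\kappa)$. It remains to apply
\eqref{eq:duhamel} and Lemma \ref{lem:rot}.
\end{proof}

It is therefore desirable to make $\kappa$ large. The simplest choice is
\begin{equation}\label{eq:cubic}
 \Gamma_0=\Z^m,\qquad
 \Gamma=\Z^m\cup\bigl(\Z^m+(\tfrac12,\dots,\tfrac12)\bigr).
\end{equation}
Here $\omega$ and $\Omega$ are the integer points with even and odd coordinate
sum, and
\[
 d=1,\qquad\ell=\sqrt m/2,\qquad\kappa=\sqrt m .
\]

For large $m$ a random pair is better. We use the classical argument that
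produces a dense lattice with a dense dual. Let $r_m$ be the radius of a ball of
volume $1/3$ in $\R^m$. By Stirling's formula,
\begin{equation}\label{eq:rm}
 r_m^2/m\to1/(2\pi e)\qquad\text{as }m\to\infty .
\end{equation}

\begin{lemma}\label{lem:siegel}
For $m\ge2$ there is a pair $\Gamma_0\subset\Gamma$ of index two such that every
nonzero vector of $\Gamma$ and of $\Gamma_0^*$ has length at least $r_m$. In
particular, $\kappa\ge2r_m^2$.
\end{lemma}

\begin{proof}
The lattices of a given covolume $c$ carry a unique $SL_m(\R)$-invariant
probability measure. By Siegel's mean value theorem \cite{Sie}, the expected
number of nonzero lattice points in a ball equals the volume of the ball divided
by $c$.

Choose $\Gamma$ of covolume one according to this measure, and choose $\Gamma_0$
uniformly among its sublattices of index two. Then $\Gamma_0^*$ has covolume
$1/2$, and its distribution is again $SL_m(\R)$-invariant. Count the nonzero
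points of $\Gamma$ and those of $\Gamma_0^*$ in $\{|x|<r_m\}$, and add the two
numbers. The sum is an even integer with expectation $\frac13+\frac23=1$. Hence
it is zero with positive probability.
\end{proof}

\begin{corollary}\label{cor:size}
There is an absolute constant $K>1$ such that for every $m\ge2$ Hypothesis
\ref{hyp} is satisfied by unitarily equivalent tuples of matrices of size at most
$K^m$ with
\[
 \cl V\le\frac{Kd}m\qquad\text{and}\qquad\norm{P-Q}=\norm{P^\perp Q}=1 .
\]
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:compress} with $\eps=1/2$ and $t=1$ to the lattices of Lemma
\ref{lem:siegel}. Then $\cl V\le d/r_m^2$ and $R\le2\beta_m/(\pi r_m)$. The open
balls of radius $r_m/2$ around the points of $\Gamma_0^*$ are disjoint. Comparing
volumes, we see that the size of the matrices is at most
\[
 \Bigl(1+\frac{2R}{r_m}\Bigr)^m\le\Bigl(1+\frac{4\beta_m}{\pi r_m^2}\Bigr)^m .
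\]
The claim follows from \eqref{eq:bessel} and \eqref{eq:rm}.
\end{proof}

\section{A counterexample for four operators}\label{sec:four}

For the cubic lattice \eqref{eq:cubic}, Proposition \ref{prop:torus} produces a
right angle with $\cl V\le d/\sqrt m$. This is less than $d/2$ for $m\ge5$ and
equal to $d/2$ for $m=4$. In the latter case the bound on the gradient has to be
attained only on the diagonals from $0$ to $(\pm\pi,\dots,\pm\pi)$. We now shift
the spectrum slightly, which makes the rotation cheaper near these diagonals, and
we pay for the shift where the gradient is smaller.

\begin{theorem}\label{thm:four}
There are commuting $4$-tuples satisfying Hypothesis \ref{hyp} with
\[
 \cl V<\frac d2\qquad\text{and}\qquad\norm{P-Q}=1 .
\]
They can be chosen to consist of Hermitian matrices.
\end{theorem}

The gain comes from the following family of unitary $2\times2$ matrices. Let
$J=\diag(1,-1)$. For $0\le a<1$ and $s,t\in\R$ set
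\[
 \alpha=\sqrt{1-a^2}\,\sin s,\qquad\zeta=\cos s+ia\sin t,
\]
and
\begin{equation}\label{eq:W}
 M_a(s,t)=\frac1{\sqrt{\alpha^2+|\zeta|^2}}
 \begin{pmatrix}\alpha&-\bar\zeta\\ \zeta&\alpha\end{pmatrix},\qquad
 W_a(s,t)=M_a(s,t)\,e^{-iatJ}.
\end{equation}

\begin{lemma}\label{lem:speed}
As $a\to0$, one has $\norm{\partial_sW_a}=1+O(a)$ and $\norm{\partial_tW_a}=O(a)$
uniformly in $s$ and $t$. Moreover, for $k\in\Z$ and either sign,
\[
 \Bigl\|\frac d{ds}W_a(s,2\pi k\pm s)\Bigr\|=\sqrt{1-a^2}.
\]
\end{lemma}

\begin{proof}
Since $\alpha^2+|\zeta|^2\ge1-a^2$, the matrix $M_a(s,t)$ is smooth in $(a,s,t)$.
It is periodic in $s$ and $t$. For $a=0$ it is the rotation by the angle
$\pi/2-s$. This proves the first claim.

On the line $t=2\pi k\pm s$ we have $\zeta=\cos s\pm ia\sin s$, and the vector
$y=(\alpha,\zeta)$ satisfies
\[
 |y|=|y'|=1,\qquad\im(\alpha\alpha'+\bar\zeta\zeta')=\pm a ,
\]
where the prime denotes $d/ds$. The first column of $W_a$ is $e^{-iat}y$. The
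derivative of a curve in $SU(2)$ has the same norm as the derivative of its first
column. The square of this norm is $|y'\mp iay|^2=1-2a^2+a^2=1-a^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
We use the tuple $A$ of Section \ref{sec:lattice} for the lattices
\eqref{eq:cubic} with $m=4$. Thus $d=1$ and $\tau=(\pi,\pi,\pi,\pi)$. Writing a
function as the pair of its components in $\Ran P$ and $\Ran P^\perp$, we identify
$\cH$ with the space of all $f\in L^2(\R^4/2\pi\Z^4;\C^2)$ such that
$f(x+\tau)=Jf(x)$. Then $P=\diag(1,0)$. Call a bounded $2\times2$ matrix function
$X$ on the torus \emph{admissible} if $X(x+\tau)=JX(x)J$. Such a function acts on
$\cH$ by multiplication, and the norm of this operator is the essential supremum
of $\norm{X(x)}$.

\emph{Step 1: two Lipschitz functions.} Write $[t]=\dist(t,2\pi\Z)$ and
\[
 u=[x_1],\qquad w=\tfrac13\bigl([x_2]+[x_3]+[x_4]\bigr).
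\]
Define functions $\varphi$ and $\chi$ with values in $[0,\pi]$ by
\[
 (\varphi,\chi)=
 \begin{cases}
  \bigl(\frac45w,\ 4u\bigr)&\text{on }G_-=\{5u<w\},\\[3pt]
  \bigl(\frac{u+3w}4,\ \frac{u+3w}4\bigr)&\text{on }G_0=\{w\le5u\le w+4\pi\},\\[3pt]
  \bigl(\frac45w+\frac\pi5,\ 4u-3\pi\bigr)&\text{on }G_+=\{5u>w+4\pi\}.
 \end{cases}
\]
The formulas agree on the common boundaries, so both functions are Lipschitz.
Translation by $\tau$ replaces each of $u,w,\varphi,\chi$ by $\pi$ minus itself.
Furthermore, $\chi=0$ where $u=0$, and $\chi=\pi$ where $u=\pi$. Hence
\[
 \psi(x)=2\pi k\pm\chi(x)\qquad\text{for }x_1=2\pi k\pm u,\quad k\in\Z,
\]
defines a Lipschitz function on $\R^4$. The function $\psi-x_1=\pm(\chi-u)$ is
invariant under translation by $2\pi\Z^4$ and by $\tau$. In particular,
$\psi(x+\tau)=\psi(x)+\pi$.

Almost everywhere, $\nabla u$ and $\nabla w$ are orthogonal and have lengths $1$
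and $1/\sqrt3$. Consequently, almost everywhere,
\begin{equation}\label{eq:grad}
 \begin{aligned}
 &|\nabla\varphi|=\frac12,\quad\psi=2\pi k\pm\varphi&&\text{on }G_0,\\
 &|\nabla\varphi|=\frac4{5\sqrt3}<\frac12,\quad|\nabla\psi|=4&&\text{on }G_-\cup G_+ .
 \end{aligned}
\end{equation}

\emph{Step 2: the perturbed tuple.} Let $0<a<1/2$ and
\[
 W(x)=W_a(\varphi(x),\psi(x)),\qquad
 U=We^{iax_1J}=M_a(\varphi,\psi)\,e^{-ia(\psi-x_1)J}.
\]
Translation by $\tau$ preserves $\sin\varphi$ and changes the signs of
$\cos\varphi$ and $\sin\psi$. So $U$ is an admissible unitary Lipschitz function,
and $U$ and $U^*$ preserve $\Dom(A_j)$. Define the commuting tuple
\begin{equation}\label{eq:B}
 B_j=U\bigl(A_j+a\delta_{1j}J\bigr)U^*,\qquad j=1,\dots,4 .
\end{equation}
Then $V_j=B_j-A_j$ is the multiplication by
\[
 i(\partial_jU)U^*+a\delta_{1j}UJU^*=i(\partial_jW)W^* .
\]
By \eqref{eq:grad}, Lemma \ref{lem:speed} and the chain rule, we have almost
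everywhere
\[
 \cl{V(x)}=\frac12\sqrt{1-a^2}\quad\text{on }G_0,\qquad
 \cl{V(x)}\le\frac4{5\sqrt3}+O(a)\quad\text{on }G_-\cup G_+ .
\]
Hence $\cl V=\frac12\sqrt{1-a^2}<\frac12$ for all sufficiently small $a>0$.

\emph{Step 3: the angle.} The tuple $(A_j+a\delta_{1j}J)_j$ has spectrum
$\omega+(a,0,0,0)$ on $\Ran P$ and $\Omega-(a,0,0,0)$ on $\Ran P^\perp$. As
$a<1/2$, it follows that $Q=UPU^*$. At $x=0$ we have $\varphi=0$, so the diagonal
entries of $U(0)$ vanish and $Q(0)=\diag(0,1)$. Since $Q(x)$ is continuous in $x$,
we conclude that $\norm{P-Q}=1$.

The passage to matrices is carried out in Appendix \ref{app:matrices}.
\end{proof}

\section{Optimal constants in the subspace perturbation problem}\label{sec:constants}

Let $c_m$ be the largest $c\le1/2$ such that Hypothesis \ref{hyp} and
$\norm V<cd$ imply $\norm{P-Q}<1$. For $n\ge2$, let $c_{m,n}$ be the corresponding
constant for $n\times n$ matrices. One may append zero operators to $A$ and $B$,
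and one may add a direct summand on which both tuples equal a fixed point of
$\omega$. Hence these constants are nonincreasing in $m$ and $n$.

\begin{theorem}\label{thm:main}
One has $c_m<1/2$ for all $m\ge4$. For all $m\ge2$,
\begin{equation}\label{eq:main}
 \frac\pi{\pi+4\beta_m}\le c_m\le\min\Bigl\{\frac1{\sqrt m},\frac1{2r_m^2}\Bigr\}.
\end{equation}
In particular,
\[
 \frac\pi2\le\liminf_{m\to\infty}m\,c_m\le\limsup_{m\to\infty}m\,c_m\le\pi e .
\]
Moreover, for all $m\ge1$ and $n\ge2$,
\begin{equation}\label{eq:mn}
 c_{m,n}\asymp\frac1{\min\{m,\log n\}} .
\end{equation}
\end{theorem}

\begin{proof}
The first statement follows from Theorem \ref{thm:four} and monotonicity. If
$\norm V<d/2$, then \eqref{eq:max}, Lemma \ref{lem:gap} and Theorem
\ref{thm:upper} give
\[
 \arcsin\norm{P-Q}\le\frac{2\beta_m\norm V}{d-\norm V}.
\]
The right-hand side is less than $\pi/2$ if $\norm V<\pi d/(\pi+4\beta_m)$. This
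proves the lower bound in \eqref{eq:main}, also for $m=1$. Proposition
\ref{prop:torus} with $t=1$ shows that $c_m\le1/\kappa$ for every pair of
lattices. The upper bound follows by \eqref{eq:cubic} and Lemma \ref{lem:siegel}.
The asymptotic statement is then a consequence of \eqref{eq:bessel} and
\eqref{eq:rm}.

We turn to \eqref{eq:mn}. Let $p=\max\{2,\log n\}$, so that
$\norm V_p\le e\norm V$ for $n\times n$ matrices. For $\norm V<d/2$, Lemma
\ref{lem:gap} and Proposition \ref{prop:schatten} yield
$\norm{P-Q}\le\sqrt2\,ep\,\norm V/d$. Thus
\[
 c_{m,n}\ge\max\Bigl\{c_m,\frac1{\sqrt2\,ep}\Bigr\},
\]
which is the required lower bound. For the upper bound let
$m'=\min\{m,\lfloor\log n/\log K\rfloor\}$. If $m'\ge2$, then Corollary
\ref{cor:size} and monotonicity give $c_{m,n}\le K/m'$. If $m'<2$, then
$\min\{m,\log n\}$ is bounded by an absolute constant, and $c_{m,n}\le1/2$
suffices.
\end{proof}

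By Lemma \ref{lem:compress}, the upper bound in \eqref{eq:main} remains valid if
$A$ and $B$ are required to be unitarily equivalent tuples of matrices.

We next consider the $\sin\Theta$ theorem. For $2\le p\le\infty$, let $C_{m,p}$ be
the smallest constant such that
\[
 \dist(S,T)\,\norm{\EE_A(S)\EE_B(T)}_p\le C_{m,p}\,\norm{A-B}_p
\]
for all commuting $m$-tuples of Hermitian matrices $A$ and $B$ and all nonempty
Borel sets $S,T\subset\R^m$.

\begin{theorem}\label{thm:sin}
For all $m\ge1$ and $2\le p\le\infty$ one has $C_{m,p}\asymp\min\{m,p\}$. For
$m\ge2$,
\begin{equation}\label{eq:sin}
 \frac\pi2\max\{\sqrt m,2r_m^2\}\le C_{m,\infty}\le2\beta_m .
\end{equation}
The lower bound in \eqref{eq:sin} also holds with the Clifford norm of $A-B$. In
particular, the best constant in \eqref{eq:sinintro} for normal matrices $A$ and
$B$ and the operator norm is at least $\pi/\sqrt2$.
\end{theorem}

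\begin{proof}
The upper bounds are Theorem \ref{thm:upper} and Proposition \ref{prop:schatten}.
In the examples of Section \ref{sec:lattice} we have
$P^\perp Q=\EE_A(\Omega)\EE_B(\omega)$. Letting $t\to0$ and $\eps\to0$ in Lemma
\ref{lem:compress}, we see that the best constant for $p=\infty$ is at least
$\pi\kappa/2$, for either norm. With \eqref{eq:cubic} and Lemma \ref{lem:siegel}
this proves \eqref{eq:sin}. The statement on normal matrices is the case $m=2$,
applied to $A_1+iA_2$ and $B_1+iB_2$.

Let $p<\infty$ and $m\ge2$, and apply Corollary \ref{cor:size} with
$m'=\min\{m,\lfloor p\rfloor\}$ in place of $m$. Then $\norm{P^\perp Q}_p\ge1$ and
$\norm V_p\le K^{m'/p}\norm V\le K^2d/m'$. Hence $C_{m,p}\ge m'/K^2$. Finally,
$1\times1$ matrices show that $C_{1,p}\ge1$.
\end{proof}

\begin{remark}
For normal matrices, Theorem \ref{thm:sin} and \cite{BDK} place the best constant
in \eqref{eq:sinintro} between $2.22$ and $2.91$. The lower bound inherited from
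the self-adjoint case \cite{Mc} is $\pi/2$.

The bound of \cite{BDM} on the matching distance between the eigenvalues of two
normal matrices uses \eqref{eq:sinintro} only when $\norm{\EE_A(S)\EE_B(T)}=1$. By
Lemma \ref{lem:compress} with $m=2$ and $t=1$, this equality can occur with
$\dist(S,T)/\norm{A-B}$ arbitrarily close to $\sqrt2$ or larger. An argument based
on this equality alone therefore cannot give a matching constant below $\sqrt2$.
\end{remark}

\begin{remark}
For one self-adjoint operator and an off-diagonal perturbation, the gap stays open
up to $\norm V<\frac{\sqrt3}2d$ \cite{KMM2}, and $\sqrt3/2$ is the constant
conjectured to replace $1/2$ in that case. For normal operators this constant is
too large: Proposition \ref{prop:torus} gives $\norm{P-Q}=1$ for an off-diagonal,
isospectral perturbation of norm at most $d/\sqrt2$.

The same proposition shows that the path $t\mapsto e^{itF}Ae^{-itF}$ rotates the
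spectral subspace by $\pi/2$, while its length is at most $d/\kappa$ and its gap
is constantly $d$. Thus, in any version for commuting tuples of the integral
estimate in \cite[Section 5]{MS}, the factor $\pi/2$ has to be replaced by one
that grows at least linearly in $m$.
\end{remark}

\begin{remark}
For $m=1$, the constant in \eqref{eq:sinintro} drops to $1$ if the convex hull of
one set is disjoint from the other set \cite{DK}. For tuples such an assumption
does not change the order in $m$, even if the distance is measured from the convex
hull.

To see this, take the example of Corollary \ref{cor:size}. Its spectrum lies in a
ball with some center $z$ and radius $R\le Kd$. Append the matrix
$A_{m+1}=|A-z|^2/R$ and conjugate it by the same unitary $e^{i\Phi}$. If
$Y=(i[\Phi,A_j])_{j\le m}$, then $\norm{[\Phi,A_{m+1}]}\le2\norm Y$, so the new
perturbation has norm at most $\sqrt5\,Kd/m$. For $\mu\in\Omega$, the affine
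function
\[
 (\lambda,h)\mapsto h-\frac{2(\mu-z)\cdot(\lambda-z)-|\mu-z|^2}R
\]
has a gradient of length at most $\sqrt5$ and equals $|\lambda-\mu|^2/R$ on the
new spectrum. Hence the new set $\Omega$ lies at distance at least $d/(\sqrt5K)$
from the convex hull of the new set $\omega$. The projections $P$ and $Q$ are
unchanged.
\end{remark}

\appendix

\section{Reduction of the counterexample to matrices}\label{app:matrices}

We complete the proof of Theorem \ref{thm:four} and keep its notation. The plan is
to deform $U$ to the identity without increasing the perturbation, and then to
carry out this deformation slowly as the frequency grows.

\emph{Step 1: a homotopy.} For $0\le s\le1$, let $b=a\min\{2s,1\}$ and
$h=\frac\pi2\max\{2s-1,0\}$. Let $\varphi_s$ be the truncation of $\varphi$ to the
interval $[\frac\pi2-h,\frac\pi2+h]$. Since $\sin\varphi_s\ge0$, the matrix
$M_b(\varphi_s,\psi)$ has its spectrum in the closed right half-plane. Its
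principal logarithm is $i\Phi_s$, where $\Phi_s$ is Hermitian with zero diagonal
entries and $\norm{\Phi_s}\le\pi/2$. Put $\Psi_s=-b(\psi-x_1)J$. The functions
$\Phi_s$ and $\Psi_s$ are admissible and Lipschitz in $(s,x)$, and they vanish for
$s=0$. Moreover, $e^{i\Phi_1}e^{i\Psi_1}=U$ and $\norm{\Phi_1}=\pi/2$.

For bounded self-adjoint $\Phi,\Psi$ and $4$-tuples $Y,Z$, define the tuple
$\cV(\Phi,\Psi,Y,Z)$ by
\[
 \cV_j=\int_0^1e^{ir\Phi}Y_je^{-ir\Phi}dr
 +e^{i\Phi}\Bigl(\int_0^1e^{ir\Psi}Z_je^{-ir\Psi}dr+a\delta_{1j}J\Bigr)e^{-i\Phi}.
\]
This expression is affine in $(Y,Z)$, and it is Lipschitz in all arguments on
bounded sets. Suppose that $\Psi$ commutes with $J$, $Y_j=i[\Phi,A_j]$ and
$Z_j=i[\Psi,A_j]$. Then, by \eqref{eq:duhamel},
\begin{equation}\label{eq:cV}
 e^{i\Phi}e^{i\Psi}\bigl(A_j+a\delta_{1j}J\bigr)e^{-i\Psi}e^{-i\Phi}=A_j+\cV_j .
\end{equation}
This applies to matrices, and also to Lipschitz multiplication operators, for which
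$Y=-\nabla\Phi$ and $Z=-\nabla\Psi$.

Fix $s$. At almost every $x$, one of two cases occurs. In the first, $s\ge1/2$,
$\varphi_s(x)=\varphi(x)$ and $\nabla\varphi_s(x)=\nabla\varphi(x)$. Then the
perturbation \eqref{eq:cV} for $\Phi_s,\Psi_s$ equals $V(x)$. In the second,
$\nabla\varphi_s(x)=0$. Then the gradient of $e^{i\Phi_s}e^{i\Psi_s}$ at $x$, and
hence the perturbation, is $O(a)$ uniformly in $s$ and $x$. We may therefore fix
$a>0$ so small that
\[
 v:=\sup_{0\le s\le1}\cl{\cV(\Phi_s,\Psi_s,-\nabla\Phi_s,-\nabla\Psi_s)}<\frac12 .
\]

\emph{Step 2: smoothing.} Let $\eps>0$. Replace $\Phi_s(x)$ and $\Psi_s(x)$ by
their Bernstein polynomials in $s$ and their Fej\'er means in $x$, both of high
order. The new values and $x$-gradients at $(s,x)$ are averages of the old ones
with respect to a probability measure that concentrates at $(s,x)$, uniformly in
$(s,x)$, as the order grows. Thus the values converge uniformly, and the gradients
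obey the same bound as before. Since $\cV$ is affine in the gradients and
Lipschitz in the values, the new $\cV$ at $(s,x)$ differs by $o(1)$ from an
average of values of the old one. So we may assume that
\[
 \Phi_s=\sum_{k=1}^Ls^k\Phi^{(k)},\qquad\Psi_s=\sum_{k=1}^Ls^k\Psi^{(k)},
\]
where $\Phi^{(k)}$ and $\Psi^{(k)}$ are admissible Hermitian trigonometric
polynomials, off-diagonal and diagonal respectively, and that
\begin{equation}\label{eq:smooth}
 \sup_s\cl{\cV}\le v+\eps,\qquad\sup_s\norm{\Phi_s}\le\frac\pi2,\qquad
 \norm{\Phi_1}\ge\frac\pi2-\eps .
\end{equation}

\emph{Step 3: a slow cutoff.} For $N=1,2,\dots$ let $T_N=\max\{0,1-|A|/N\}$. These
are positive contractions of finite rank which commute with $A$ and $J$ and
converge strongly to $I$. Set
\[
 \Phi^N=\sum_{k=1}^LT_N^{k/2}\Phi^{(k)}T_N^{k/2},\qquad
 \Psi^N=\sum_{k=1}^LT_N^{k/2}\Psi^{(k)}T_N^{k/2}.
\]
The commutators $Y_j^N=i[\Phi^N,A_j]$ and $Z_j^N=i[\Psi^N,A_j]$ are given by the
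same formulas with $-\partial_j\Phi^{(k)}$ and $-\partial_j\Psi^{(k)}$ as
coefficients.

Let $\cA$ be the $C^*$-algebra of continuous admissible functions. For $X\in\cA$
one has $\norm{[T_N,X]}\to0$, because this commutator is $O(1/N)$ for
trigonometric polynomials. Consider the $C^*$-algebra of bounded sequences of
operators on $\cH$ modulo sequences tending to zero in norm. In this algebra the
class of $(T_N)$ commutes with the constant sequences from $\cA$. Hence there is a
unital $*$-homomorphism from $C([0,1],\cA)$ into it that maps the function
$s\mapsto s^kX$ to the class of $(T_N^{k/2}XT_N^{k/2})$.

This homomorphism maps $\Phi_s,\Psi_s,-\nabla\Phi_s,-\nabla\Psi_s$ to the classes
of $\Phi^N,\Psi^N,Y^N,Z^N$, and it is compatible with the expression $\cV$. It is
contractive, also after tensoring with a matrix algebra. Therefore
\eqref{eq:smooth} gives
\[
 \limsup_{N\to\infty}\cl{\cV(\Phi^N,\Psi^N,Y^N,Z^N)}\le v+\eps,\qquad
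 \limsup_{N\to\infty}\norm{\Phi^N}\le\frac\pi2 .
\]
For the same reason, $Y^N$ and $Z^N$ are bounded for large $N$ by a constant that
does not depend on $\eps$. Since $\Phi^N\to\Phi_1$ strongly, we also have
$\liminf\norm{\Phi^N}\ge\pi/2-\eps$.

Fix a large $N$. Multiply $\Phi^N$ and $Y^N$ by a factor $1+O(\eps)$ so that
$\norm{\Phi^N}=\pi/2$. This changes $\cV$ by $O(\eps)$, so $\cl\cV<1/2$ if $\eps$
was chosen small enough. The finite-dimensional space $\Ran T_N$ reduces all the
operators involved. On this space, define $B$ by the left-hand side of
\eqref{eq:cV} with $\Phi=\Phi^N$ and $\Psi=\Psi^N$. As $\Phi^N$ is nonzero and
off-diagonal, both parts of the spectrum of the restriction of $A$ are nonempty.
Thus Hypothesis \ref{hyp} holds with $d=1$ and $\cl V<1/2$. Since $a<1/2$ and
$\Psi^N$ commutes with $P$, we have $Q=e^{i\Phi^N}Pe^{-i\Phi^N}$. Lemma
\ref{lem:rot} now gives $\norm{P-Q}=1$. \qed

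\end{document}
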